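\documentclass[reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath,enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{mr}{Main Result}
\newtheorem*{introth}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\orb}{\mathrm{orb}}
\newcommand{\ch}{\operatorname{ch}}

\title{From contact $\T^2$-spaces to labeled books}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Closed contact 5-manifolds with an effective action of a 2-torus are classified up to equivariant contactomorphism, with no assumption on the stabilizers or on the moment map. First, it is shown that a decorated surface fibration on the orbit space, called a labeled book, is a complete invariant, and the labeled books which occur are determined. Then these manifolds are divided in two families. One is classified by labeled graphs, with an explicit realization criterion. The other is governed by open books, and yields a necessary and sufficient condition for a smooth $\T^2$-action with closed orbit space to preserve a contact structure.
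\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the classification of contact manifolds with torus symmetry, a problem shared by the theory of Hamiltonian torus actions and by contact topology. A torus acting effectively on a contact $(2n+1)$-manifold has dimension at most $n+1$. The closed manifolds attaining this bound are classified by Lerman \cite{lerman}. The next case, of $n$-dimensional tori, is called complexity one. In the symplectic category it has a well developed theory, which starts with the classification of Hamiltonian circle actions on closed 4-manifolds by Karshon \cite{karshon} and continues in Karshon $\&$ Tolman \cite{kt1,kt2,kt3}. In the contact category, circle actions on 3-manifolds have been studied since Lutz \cite{lutz1}, and convexity properties of the moment map are known in all dimensions (cf.\ Chiang $\&$ Karshon \cite{ck}).

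The contact counterpart of Karshon's problem concerns $T=\T^2$ acting on a closed contact 5-manifold; call this a \textbf{contact $T$-space}. Two disjoint parts of the problem have been treated. Lutz \cite{lutz2} studies \emph{locally free} actions: he attaches to them an open book on the orbit space, constructs examples, and gives classification criteria (cf.\ also Bourgeois \cite{bourgeois} and Gironella \cite{gironella}). Nozawa \cite{nozawa} studies \emph{$K$-contact} manifolds of rank two, in which $\ft$ contains a Reeb field. He proves that they are determined by graphs, and points out that no good criterion for realizing a graph is known. Neither setting contains as simple an example as the maximal torus of $\mathrm{SU}(3)$ acting on $S^5$. The main result of this paper, stated informally below, solves the whole problem (cf.\ Theorem \ref{thm:main}).

\begin{mr}
Contact $T$-spaces, up to equivariant contactomorphism, are in bijection with positive labeled books, up to isomorphism.
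\end{mr}

A \textbf{labeled book} is a 3-manifold fibered by surfaces over a set of rays in $\ft^*$, possibly with a binding, together with a labeled graph transverse to the pages and a Chern class (cf.\ Definition \ref{def:book}). Positivity is an explicit inequality, which is vacuous when there is a binding.

The proof rests on the fact that, once the moment map is fixed, the contact condition is affine in the contact form. This goes back to Lutz \cite{lutz2} for locally free actions, and has a symplectic analogue in Karshon $\&$ Tolman \cite{kt1}. The idea of recording the position of the non-free orbits in the reduced surfaces is that of the paintings of \cite{kt2}. Contact forms are constructed page by page, as in Thurston $\&$ Winkelnkemper \cite{tw}.

Contact $T$-spaces fall into two families, according to whether or not the moment map meets every ray. Each family gives one part of the following result.

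\begin{introth}\mbox{}
\begin{enumerate}[label=(\arabic*)]
\item If the moment map misses a ray, then the space is determined by an arc of rays, the topology of the page, a labeled graph and at most one vector of $\ft$. The data which occur are characterized explicitly.
\item Let $T$ act effectively on a closed oriented $5$-manifold, and suppose that no circle in $T$ fixes a $3$-dimensional submanifold. There is an invariant contact structure inducing the given orientation if and only if every finite stabilizer is cyclic.
\end{enumerate}
\end{introth}

Part (1) is Theorem \ref{thm:graph}; it includes a realization criterion in Nozawa's setting. Part (2) is Theorem \ref{thm:smooth}; for free actions it is due to Lutz \cite{lutz2}. All results are equivariant: the question of when two contact $T$-spaces are contactomorphic after forgetting the action is not addressed.

\subsection*{Organization of the paper}
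Section \ref{sec:setup} gives the local models and defines labeled books. Section \ref{sec:main} is devoted to the main result, whose proof has three steps. Section \ref{sec:families} treats the two families.

\subsection*{Conventions}
Actions are effective and contact structures are co-oriented. The Lie algebra of $T$ is $\ft$, and $\ell=\ker(\exp)\subset\ft$. An inner product and an orientation on $\ft^*$ are fixed. The set $S$ of rays in $\ft^*$ is identified with the unit circle and parametrized by angle, and $\lambda^\perp$ is the rotation of $\lambda\in S$ by $\pi/2$. A ray $\lambda$ is \emph{rational} if $\ker\lambda\cap\ell\neq0$.

\section{Contact $T$-spaces and labeled books}\label{sec:setup}

\subsection{Contact $T$-spaces}

\begin{definition}[\textbf{Contact $T$-spaces}]
A \emph{contact $T$-space} is a closed connected contact 5-manifold $(M,\xi)$ with a $T$-action preserving $\xi$. An \emph{isomorphism} is an equivariant contactomorphism preserving co-orientations.
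\end{definition}

Choose an invariant contact form $\alpha$ and orient $M$ by $\alpha\wedge(\dd\alpha)^2$. The \textbf{moment map} $\Phi\colon M\to\ft^*$ is given by $\langle\Phi,X\rangle=\alpha(X_M)$; the same formula defines the moment map of any invariant 1-form. The set $Z=\Phi^{-1}(0)$ and the map
\[
\varphi=\Phi/|\Phi|\colon M\setminus Z\to S
\]
depend only on $\xi$.

There are three local models $(Y,\alpha_Y,\Phi_Y)$. In each of them $H\subset T$ is a closed subgroup with Lie algebra $\fh$, $\dd\tau$ is the Maurer--Cartan form of $T$, and $\alpha_0=\frac12\sum(x_j\dd y_j-y_j\dd x_j)$ on $\C^k$.
\begin{enumerate}[label=(M\arabic*),ref=(M\arabic*)]
\item\label{M1} Let $\lambda\in S$, and let $H$ be finite and act on $\C$ by a faithful character $\chi$. Then $Y=T\times_H(\C\times\R)$ and $\Phi_Y=\lambda+s\lambda^\perp$, where $s\in\R$.
\item\label{M2} Let $\lambda\in S$ and $\fh=\ker\lambda$. Let $H$ act faithfully on $\C^2$ by characters $\chi_1,\chi_2$, with weights $w_j\lambda^\perp|_\fh$. Then $Y=T\times_H\C^2$ and $\Phi_Y=\lambda+q\lambda^\perp$, where $q=\frac12(w_1|z_1|^2+w_2|z_2|^2)$.
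\item\label{M3} Let $H$ act on $\C^k$ through an isomorphism $H\cong(S^1)^k$, where $k\in\{0,1,2\}$, and extend its weights to $\eta_j\in\ft^*$. Then $Y=T\times_H(\fh^0\times\C^k)\times\R/\Z$ and $\Phi_Y=\nu+\frac12\sum|z_j|^2\eta_j$, where $\nu$ lies in the annihilator $\fh^0$.
\end{enumerate}
Set $\alpha_Y=\langle\Phi_Y,\dd\tau\rangle+\alpha_0$, adding $\dd u$ in \ref{M3}, where $u\in\R/\Z$. This form has moment map $\Phi_Y$. It is contact near the central orbit $[T,0]$, and it orients $Y$.

\begin{lemma}\label{lem:normal}
Every orbit of a contact $T$-space has a neighborhood which is equivariantly diffeomorphic to a neighborhood of the central orbit in one of the models, by a map which preserves orientations and takes $\Phi$ to a positive multiple of $\Phi_Y$.
\end{lemma}

\begin{proof}
Let $x\in M$ have stabilizer $H$. Since $T$ is abelian and $M$ is connected, $H$ acts faithfully on a slice.

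Suppose that $\varphi(x)=\lambda$, so that $\fh\subset\ker\lambda$. Let $\Psi$ be the moment map of the symplectization. The symplectic slice at the point above $x$ where $\Psi=\lambda$ has complex dimension $1+\dim H$. Hence the symplectization of a model \ref{M1} or \ref{M2} has a point with the same moment value, stabilizer and symplectic slice. By the Marle--Guillemin--Sternberg normal form \cite{gs}, the two symplectizations are isomorphic near these orbits, compatibly with $\Psi$. Restrict the isomorphism to the hypersurfaces $|\Psi|=1$. These project diffeomorphically to open subsets of $M$ and $Y$, and their orientations are determined by the symplectic forms and by $|\Psi|$.

Suppose that $x\in Z$. By Lerman $\&$ Willett \cite[Th.\ 4.1]{lw}, a neighborhood of the orbit is modeled on $T\times_H(\fh^0\times V)\times\R$, with $\Phi$ a nowhere vanishing multiple of $\nu+\Phi_V$. Here $V$ is a symplectic representation of $H$ with moment map $\Phi_V$. Counting dimensions gives $\dim_\C V=\dim H$, so faithfulness forces $H\cong(S^1)^{\dim H}$. If the multiple is negative, replace $\nu$ by $-\nu$ and conjugate $V$. Replacing $u$ by $-u$ corrects the orientation if necessary.
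\end{proof}

\begin{definition}[\textbf{Moment pairs}]
A \emph{moment pair} $(M,\Phi)$ is a closed connected oriented 5-manifold with a $T$-action and a smooth invariant map $\Phi\colon M\to\ft^*$ for which the conclusion of Lemma \ref{lem:normal} holds. An \emph{isomorphism} is an equivariant orientation-preserving diffeomorphism which respects $\Phi$ up to a smooth positive factor.
\end{definition}

\subsection{The orbit space}\label{sec:orbit}
Fix a moment pair, and set $Q=M/T$ and $B=Z/T$. The models show that $Q$ is a topological 3-manifold, possibly with boundary, with the following structure.

In \ref{M1}, $Q$ is the orbifold $(\C/H)\times\R$, and $\varphi$ is a submersion. Its level sets are oriented by $\C$, and $Q$ is oriented by putting $\partial/\partial\varphi$ first. These orientations depend only on those of $M$ and $\ft^*$. The points with non-trivial finite stabilizer form curves called \textbf{edges}, which are labeled by $(H,\chi)$.

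In \ref{M2}, $H\subset(S^1)^2$ is the kernel of a monomial $P=z_1^{m_1}z_2^{m_2}$, with $m_1w_1+m_2w_2=0$. There are three cases.
\begin{itemize}
\item \textbf{Saddle}: $w_1<0<w_2$, and $m_1,m_2>0$. The map $(q,P)$ is a homeomorphism $\C^2/H\to\R\times\C$. Off the origin it is an orbifold diffeomorphism, if the axis $P=0$ is given cone order $m_2$ for $q<0$ and $m_1$ for $q>0$. Indeed, on the slice $z_1>0$ the map $(z_1,z_2)\mapsto(q,z_1^{m_1/m_2}z_2)$ has non-zero Jacobian, and likewise on $z_2>0$.
\item \textbf{Extremum}: $w_1w_2>0$. The map $(|q|,P)$ identifies $\C^2/H$ with the cone on the Riemann sphere, which has cone points of orders $|m_1|$ and $|m_2|$.
\item \textbf{Boundary}: $w_1=0$. Then $H=\Z_m\times S^1$, and $\C^2/H$ is an orbifold with boundary, with coordinates $(z_1,|z_2|^2)$.
\end{itemize}
Saddles and extrema are called \textbf{vertices}, and are labeled by $(H,\{\chi_1,\chi_2\})$. This label depends only on the moment pair, because the Hessian of $\varphi$ determines the signs of the weights.

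In \ref{M3}, rescaling $\nu$ and $z$ makes $\Phi$ equal to $\Phi_Y$. Then $(\Phi,u)$ are coordinates on $Q$, which is a manifold with corners there. The image $C$ of $\Phi_Y$ is the plane, a rational half-plane, or a sector whose primitive normals form a basis of $\ell$. The cone $C$ determines the model.

Let $Q^\circ$ be the complement of $\partial Q$ and of the vertices. Over the orbifold $Q^\circ$, $M$ is a principal $T$-orbibundle. Such bundles are classified by their \textbf{Chern class} $c\in H^2_\orb(Q^\circ;\ell)$. The sign is chosen so that the curvature $\dd\theta$ of a connection represents $c$.

\begin{lemma}[Haefliger $\&$ Salem \cite{hs}]\label{lem:glue}
Let $h\colon M/T\to M'/T$ be a homeomorphism which is locally induced by equivariant diffeomorphisms. There is a class $\delta\in H^2(M/T;\ell)$ which vanishes if and only if $h$ is induced by a global equivariant diffeomorphism. Its image in $H^2_\orb(Q^\circ;\ell)$ is $\pm(c-h^*c')$.
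\end{lemma}

Here $M$ and $M'$ need not be compact. Two local lifts of $h$ differ by the action of a smooth invariant $T$-valued function, and $\delta$ is the class of the resulting \v{C}ech cocycle.

\begin{remark}\label{rmk:binding}
Ehresmann's theorem identifies a neighborhood of a component of $B$ with $\{\nu\in C:|\nu|<\epsilon\}\times\R/\Z$, the first projection being $\Phi$. This identification lifts locally, since a map $(\Phi,u)\mapsto(\Phi,g(\Phi,u))$ lifts to \ref{M3}. As $H^2(S^1;\ell)=0$, Lemma \ref{lem:glue} shows that a single chart \ref{M3} covers each component of $Z$.
\end{remark}

\subsection{Labeled books}

\begin{definition}[\textbf{Labeled books}]\label{def:book}
A \emph{labeled book} consists of the following data.
\begin{enumerate}[label=(B\arabic*),ref=(B\arabic*)]
\item\label{B1} A compact connected oriented surface $\Sigma$, a compact connected 1-manifold $I$ immersed in $S$ with rational endpoints (if any), and an oriented topological $\Sigma$-bundle $\widehat Q\to I$ whose boundary subbundle is trivialized as $I\times\partial\Sigma$. If $\partial\Sigma\neq\emptyset$, then $I=C\cap S$ for a cone $C$ as in Section \ref{sec:orbit}.

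The space $Q$ is obtained by collapsing $I\times\partial\Sigma$ to the \emph{binding} $B=\partial\Sigma$ and, if $\Sigma$ is a sphere, possibly collapsing fibers over endpoints of $I$ to points, called \emph{extrema}. The fibers $\Sigma_t$ are the \emph{pages}, and $\varphi\colon Q\setminus B\to S$ is the induced map.
\item\label{B2} A compact finite graph $\Gamma\subset Q\setminus B$ which, in suitable local trivializations, lies in finitely many constant sections. Its \emph{vertices} are the extrema and finitely many \emph{saddles} over the interior of $I$. Its edges are closed curves, or arcs which end at vertices or on end pages. An edge is labeled by a non-trivial cyclic group $H\subset T$ and a faithful character. A vertex at angle $\lambda$ is labeled by data $(H,\{\chi_1,\chi_2\})$ as in \ref{M2}. The labels satisfy:
\begin{itemize}
\item the $w_j$ have opposite signs at a saddle, are positive at an initial extremum, and are negative at a final one;
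\item the edges at a vertex correspond to the indices $i$ with $\ker\chi_i\neq1$; the edge for $i$ has label $(\ker\chi_i,\chi_j)$, where $j\neq i$, and lies on the side given by the sign of $w_i$;
\item the group of an edge which reaches an uncollapsed end page at angle $\lambda$ meets the circle $\exp(\ker\lambda)$ trivially.
\end{itemize}
\item\label{B3} A class $c\in H^2_\orb(Q^\circ;\ell)$ which, near each point of $\Gamma$, is the Chern class of the model with the same label. The cone order along an edge is the order of its group.
\end{enumerate}
An \emph{isomorphism} is an orientation-preserving homeomorphism $Q\to Q'$ which preserves $B$, $\varphi$, the labeled graph and the class $c$.
\end{definition}

Points of $I$ are henceforth denoted by the same letters as their images in $S$. The points of $\Gamma\cap\Sigma_t$ are called \emph{marked}.

\begin{proposition}\label{prop:book}
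The orbit space of a moment pair is a labeled book.
\end{proposition}

\begin{proof}
Let $\widehat Q$ be obtained by passing to polar coordinates on $C$ near $B$ (cf.\ Remark \ref{rmk:binding}); it is compact and connected. Fix a model chart at each vertex. Away from the vertices, choose a smooth orbifold vector field $W$ with $\dd\varphi(W)=1$, equal to $\partial/\partial\varphi$ in the coordinates $(\varphi,P)$ near the vertices and $(\varphi,|\Phi|,u)$ near $B$. Its flow preserves the edges and extends continuously through the saddles.

By the models, a component of a level set of $\varphi$ which meets $\partial Q\setminus B$ lies in $\partial Q$, and an extremum is a whole component. Hence the flow shows that the space $I$ of components of level sets is a compact connected 1-manifold immersed in $S$. It also gives the trivializations required in \ref{B1} and \ref{B2}, with spherical pages near an extremum.

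Let $C$ be the cone of a component of $B$. The induced map $C\cap S\to I$ is injective, because its composition with $I\to S$ is. It sends endpoints to endpoints, so its image is open and closed, and $I=C\cap S$. The remaining conditions are read off from the models.
\end{proof}

Let $v$ be a vertex at angle $\lambda$ with group $H$, and let $d$ be the number of components of $H$. Let $X_v$ be the generator of $\ell\cap\fh$ with $\langle\lambda^\perp,X_v\rangle>0$, and write $\chi_j(\exp sX_v)=e^{2\pi ia_js}$. The integer $a_j$ has the sign of $w_j$. The \textbf{charge} of $v$ is
\[
\ch(v)=\frac{X_v}{d\,a_1a_2}\in\ft .
\]
If $\Sigma$ is closed, and $t$ is an interior point of $I$ whose page contains no vertex, the \textbf{Euler vector} is $e(t)=\int_{\Sigma_t}c\in\ft$.

\begin{lemma}\label{lem:leray}
Fix data \ref{B1} and \ref{B2}.
\begin{enumerate}[label=(\arabic*)]
\item The map $H^2(Q;\ell)\to H^2_\orb(Q^\circ;\ell)$ is injective.
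\item A class $c$ as in \ref{B3} exists if and only if $\partial Q\neq\emptyset$ or $\sum_v\ch(v)=0$. Such classes form a torsor under $H^2(Q;\ell)$.
\item If $\Sigma$ is closed, then $e$ is a step function which jumps by $\ch(v)$ at each vertex $v$. Here $e=0$ beyond a collapsed end.
\end{enumerate}
\end{lemma}

\begin{proof}
The class of the model integrates to $\ch(v)$ over the link $S^3/H$ of $v$. To see this, let
\[
\vartheta=\frac1{2\pi}\sum_j\frac{x_j\dd y_j-y_j\dd x_j}{a_j}.
\]
Then $X_v\vartheta$ is a connection for the action of $H$ on the unit sphere, and $\int_{S^3}\vartheta\wedge\dd\vartheta=1/(a_1a_2)$. This gives the claim up to sign. The sign is the same for all vertices, since the orientation of $Q$ is induced by those of $M$ and $\ft^*$. It is positive when $a_1,a_2>0$, as the link is then a page with its complex orientation. Part (3) follows from Stokes' theorem.

Consider the Leray spectral sequence of the map from the orbifold $Q^\circ$ to $Q$, with direct image sheaves $R^i$. Small neighborhoods in $Q$ have connected preimages with finite orbifold fundamental group. Thus $R^0=\ell$ and $R^1=0$, and there is an exact sequence
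\[
0\to H^2(Q;\ell)\to H^2_\orb(Q^\circ;\ell)\to H^0(Q;R^2)\to H^3(Q;\ell).
\]
By \ref{B2}, the classes of the models define a section of $R^2$, and \ref{B3} says that $c$ maps to it. If $\partial Q\neq\emptyset$, the last group vanishes. Otherwise it is the torsion-free group $\ell$. With real coefficients the last map is, up to sign, the sum of the integrals over the links. This proves (1) and (2).
\end{proof}

A vertex at angle $\lambda$ has its charge in $\ker\lambda$. Hence, for closed $\Sigma$, the function
\[
A(t)=\langle t,e(t)\rangle
\]
extends continuously to $I$.

\begin{definition}[\textbf{Positive books}]
A labeled book is \emph{positive} if $B\neq\emptyset$, or if $B=\emptyset$ and $A>0$ at every point of $I$ other than the collapsed ends.
\end{definition}

\begin{example}
Let the maximal torus of $\mathrm{SU}(3)$ act on the standard $S^5$. Then $Z=\{|z_1|=|z_2|=|z_3|\}$ and $I=S$. The pages are discs with coordinate $z_1z_2z_3$, and $Q=S^3$. The graph consists of three isolated saddles, each with $(a_1,a_2)=(-1,1)$.
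\end{example}

\section{The main theorem: from labeled books to contact $T$-spaces}\label{sec:main}

\begin{theorem}\label{thm:main}
The labeled book of a contact $T$-space is positive. Two contact $T$-spaces are isomorphic if and only if their labeled books are isomorphic. Every positive labeled book is isomorphic to that of a contact $T$-space.
\end{theorem}

Section \ref{sec:forms} passes from moment pairs to contact structures. Section \ref{sec:unique} shows that a moment pair is determined by its book, and Section \ref{sec:realize} constructs a moment pair from a book.

\subsection{Contact forms with a given moment map}\label{sec:forms}
Fix a moment pair $(M,\Phi)$, and let $\mathcal A$ be the affine space of invariant 1-forms with moment map $\Phi$. It is non-empty, since multiples of the forms $\alpha_Y$ can be patched by an invariant partition of unity. A contact form is \emph{positive} if it induces the orientation of $M$. For $\alpha\in\mathcal A$, the restriction of $\dd(\alpha/|\Phi|)$ to the preimage of a page is basic. It descends to a 2-form $\sigma_t(\alpha)$ on the complement in $\Sigma_t$ of $B$ and the vertices.

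\begin{lemma}\label{lem:affine}\mbox{}
\begin{enumerate}[label=(\arabic*)]
\item The map $\alpha\mapsto\alpha\wedge(\dd\alpha)^2$ is affine on $\mathcal A$.
\item At a point which lies neither in $Z$ nor over a vertex, $\alpha\in\mathcal A$ is a positive contact form if and only if $\sigma_t(\alpha)$ is positive.
\item If $\Sigma$ is closed and $t$ is not a collapsed end, then $\int_{\Sigma_t}\sigma_t(\alpha)=A(t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Work near a point as in (2). After multiplying all forms by a fixed positive function, $\Phi=\Phi_Y$ for a model \ref{M1} or a boundary model \ref{M2}. The model is a finite quotient of $N\times\C$. In the first case $N=T\times\R$. In the second $N=T_1\times\C$, where $T_1$ is a circle complementary to the identity component of $H$; set $s=q$ in this case. Then
\[
\alpha_Y=\alpha_1+\tfrac12(x\dd y-y\dd x),
\]
where $\alpha_1$ is a contact form on $N$. Moreover $\dd s\wedge\dd\alpha_1=0$, and $\dd\alpha_1$ vanishes on the level sets of $s$.

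Since $\alpha-\alpha_Y$ is basic, $\alpha=\alpha_1+\beta$ for a smooth 1-form $\beta$ in the variables $(x,y,s)$. The forms $(\dd\alpha_1)^2$, $(\dd\beta)^2$ and $\beta\wedge\dd\beta\wedge\dd\alpha_1$ vanish. Therefore
\begin{equation}\label{eq:vol}
\alpha\wedge(\dd\alpha)^2=2\,\alpha_1\wedge\dd\alpha_1\wedge\dd\beta .
\end{equation}
The right hand side only sees the $\dd x\wedge\dd y$ component of $\dd\beta$, which is a positive multiple of $\sigma_t(\alpha)$. This proves (2). It also proves (1) on a dense open set, hence everywhere.

If $t$ is interior and $\Sigma_t$ contains no vertex, choose a connection $\theta$ over $\Sigma_t$. Then $\alpha/|\Phi|-\langle t,\theta\rangle$ is basic, which gives (3). The integral is continuous in $t$, so (3) follows in general. For continuity at a saddle, note that $\sigma_t(\alpha_Y)$ is, up to a bounded factor, the reduced symplectic form of $\C^2$. The contribution of a small ball around the saddle is therefore uniformly small. The same holds for $\alpha$, by Stokes' theorem applied to the basic form $\alpha-\alpha_Y$.
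\end{proof}

\begin{proposition}\label{prop:convex}
Any two positive contact forms in $\mathcal A$ define equivariantly isotopic contact structures.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:affine}(1), the segment joining them consists of invariant contact forms. The vector field in the proof of Gray's stability theorem is then invariant.
\end{proof}

\begin{proposition}\label{prop:exist}
The space $\mathcal A$ contains a positive contact form if and only if the labeled book of $(M,\Phi)$ is positive.
\end{proposition}

\begin{proof}
Necessity follows from Lemma \ref{lem:affine}. For sufficiency, use Remark \ref{rmk:binding} to choose $\alpha\in\mathcal A$ which is a multiple of a model form near $Z$ and near the orbits over the vertices. Then $\alpha$ is a positive contact form there. Near $B$, writing $r=|\Phi_Y|$, one has $\sigma_t(\alpha)=\dd(\dd u/r)$, which has infinite area. Thus $\int_{\Sigma_t}\sigma_t(\alpha)$ is $+\infty$ if $B\neq\emptyset$, and is $A(t)>0$ otherwise.

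Fix $t\in I$ which is not a collapsed end. Remove from $\Sigma_t$ small discs around the saddles and a thin collar of $B$. This gives a compact connected orbifold $K$ with $\int_K\sigma_t(\alpha)>0$, such that $\sigma_t(\alpha)$ is positive near $\partial K$ and outside $K$. There is a positive 2-form on $K$ which agrees with $\sigma_t(\alpha)$ near $\partial K$ and has the same integral. Hence there is a 1-form $\beta_t$, supported away from $\partial K$, with $\sigma_t(\alpha)+\dd\beta_t>0$. Extend $\beta_t$ to a basic form on $M$ which vanishes near $Z$ and near the vertices. At a collapsed end, set $\beta_t=0$.

By Lemma \ref{lem:affine}(2), $\alpha+|\Phi|\beta_t$ is a positive contact form over the whole compact page $\Sigma_t$, and therefore over all nearby pages. Cover $I$ by finitely many such neighborhoods, of points $t_j$, and let $\rho_j$ be a subordinate partition of unity. Put
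\[
\alpha'=\alpha+|\Phi|\sum_j\rho_j\beta_{t_j}.
\]
The $\rho_j$ are constant on pages, so $\sigma_t(\alpha')$ is a convex combination of positive forms. Since $\alpha'=\alpha$ near $Z$ and the vertices, $\alpha'$ is a positive contact form on $M$.
\end{proof}

\subsection{The book determines the moment pair}\label{sec:unique}
The following classical fact is needed.

\begin{lemma}\label{lem:surface}
Let $\Sigma$ be a compact oriented orbifold surface with finitely many marked interior points, including all the cone points. Consider the group of orientation-preserving homeomorphisms which fix $\partial\Sigma$ and the marked points. The inclusion of the subgroup of orbifold diffeomorphisms equal to the identity near $\partial\Sigma$ is a weak homotopy equivalence. Every component contains an element equal to the identity near the marked points.
\end{lemma}

Without marked points this follows from \cite{ee,es,hamstrom}. Marked points are added by fibering both groups over a configuration space. Cone points make no difference, since for either smooth structure a compact family of diffeomorphisms can be deformed to consist of rotations near them.

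\begin{proposition}\label{prop:unique}
Moment pairs with isomorphic labeled books are isomorphic.
\end{proposition}

\begin{proof}
Let $h\colon Q\to Q'$ be an isomorphism of the books of $(M,\Phi)$ and $(M',\Phi')$. Corresponding vertices have the same model; choose charts for them, coordinates near $B$ and $B'$, and vector fields $W,W'$ as in the proof of Proposition \ref{prop:book}. Call an isomorphism \emph{smooth} if
\begin{itemize}
\item it is an orbifold diffeomorphism away from the vertices and $B$,
\item it is the identity in the charts near each vertex, and
\item it has the form $(\Phi,u)\mapsto(\Phi,g(u))$ near $B$, with $g$ a diffeomorphism.
\end{itemize}

\smallskip\noindent\underline{Step 1}: \emph{$h$ is isotopic, through isomorphisms, to a smooth one.}
After an isotopy supported near $B$, the restriction $h|_B$ is a diffeomorphism. Over any arc of $I$, use the flows of $W$ and $W'$ to identify the pages. Then $h$ becomes a path of homeomorphisms $h_t\colon\Sigma\to\Sigma'$, which is constant on the boundary and matches the marked points at time $t$. Choose a non-empty finite subset of $I$ which contains the endpoints and the images of the vertices, and let $t_0$ belong to it.

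Suppose that $t_0$ is not a collapsed end. Use $P$ as a smooth coordinate at each saddle of $\Sigma_{t_0}$. By Lemma \ref{lem:surface}, $h_{t_0}$ is isotopic, relative to the boundary and the marked points, to an orbifold diffeomorphism $g_0$ which is the identity in the coordinates $P$ near the saddles and is a product near the boundary. By the choice of $W$ and $W'$, the constant path $g_0$ is smooth for $t$ near $t_0$. The marked points at such times are among those at time $t_0$. Hence the path $h_t$ can be deformed, first to be constant near $t_0$ and then to equal $g_0$ there.

Suppose that $t_0$ is a collapsed end. Nearby pages are spheres with at most two marked points. If there are two, their labels differ, because $\ker\chi_1\cap\ker\chi_2$ is trivial. So $h_t$ is isotopic, relative to the marked points, to the identity of the model sphere. The same deformation makes $h$ the identity near the extremum.

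On each remaining arc there are no vertices, and the pages are copies of one orbifold. By Lemma \ref{lem:surface}, the path $h_t$ is homotopic relative to its ends to a smooth path of orbifold diffeomorphisms which are products near the boundary. Isotopies do not change $h^*c'$, so Step 1 is complete.

\smallskip\noindent\underline{Step 2}: \emph{a smooth $h$ is locally induced by equivariant diffeomorphisms.}
Near a vertex this holds by definition, and near $B$ by Remark \ref{rmk:binding}. In models \ref{M1}, $h$ lifts to a diffeomorphism between neighborhoods of the origin in $\C\times\R$. This lift is $H$-equivariant, because $h$ preserves labels and the orientation of the pages, so it induces a map of $T\times_H(\C\times\R)$. In boundary models, $h$ has the form $(z_1,|z_2|^2)\mapsto(g(z_1,|z_2|^2),|z_2|^2)$. It lifts in the same way, leaving $z_2$ unchanged.

\smallskip\noindent\underline{Step 3}: \emph{conclusion.}
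Since $h^*c'=c$, Lemma \ref{lem:leray}(1) shows that the class $\delta$ of Lemma \ref{lem:glue} vanishes. So $h$ is induced by an equivariant diffeomorphism $M\to M'$. It preserves the orientation and $\varphi$, and it preserves $\Phi$ near $Z$. It is therefore an isomorphism of moment pairs.
\end{proof}

\subsection{Every book comes from a moment pair}\label{sec:realize}

\begin{proposition}\label{prop:realize}
Every labeled book is isomorphic to that of a moment pair.
\end{proposition}

\begin{proof}
Cut $I$ at finitely many points, away from the vertices, so that over each piece the bundle is a product and $\Gamma$ lies in constant sections. Over each piece choose a smooth structure on $\Sigma$, a collar of $\partial\Sigma$ with coordinate $r$, and an oriented complex coordinate $P$ around each section. Near an extremum, identify $\Sigma$ with the sphere of the model and use its coordinates. By Lemma \ref{lem:surface}, the transition maps may be assumed to be diffeomorphisms which preserve the collars and, near the marked points, the coordinates. This does not change the isomorphism class of the book.

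The complement of the vertices in $Q$ is now a smooth orbifold with corners. Its charts along an edge of order $m$ are $(\varphi,P^{1/m})$. Near $B$ it is an open subset of $C\times B$, with $(r,\varphi)$ as polar coordinates on $C$. It is homotopy equivalent to $Q^\circ$, so $c$ defines a principal $T$-orbibundle over it. By \ref{B3}, the local groups embed in $T$, and the total space is a manifold with corners.

Over an uncollapsed end page at angle $\lambda$, the circle $\exp(\ker\lambda)$ acts freely, by the last condition in \ref{B2}. Collapse its orbits. If $C$ is a half-plane, the two end pages form one smooth face and have the same circle. If $C$ is a sector, the two circles give a product decomposition of $T$, by \ref{B1}. The result is thus a smooth manifold (this is the usual cut, cf.\ \cite{cuts}), with boundary models \ref{M2} and models \ref{M3} along the collapsed set.

Identify a punctured neighborhood of each vertex with that of its model, using $\varphi$ and $P$. By \ref{B3}, the two orbibundles over it are isomorphic, so the model can be glued in. This gives a closed connected $T$-manifold $M$, oriented by $Q$ and $\ft^*$. Let $\Phi=f\varphi$, where $f$ equals $r$ near $B$ and is smooth and positive elsewhere. Then $(M,\Phi)$ is a moment pair with the given book.
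\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}
By Lemma \ref{lem:normal} and Proposition \ref{prop:book}, a contact $T$-space has a labeled book, which is an isomorphism invariant. It is positive by Proposition \ref{prop:exist}.

If two contact $T$-spaces have isomorphic books, Proposition \ref{prop:unique} identifies their moment pairs. After rescaling, their contact forms become two positive contact forms with the same moment map, and Proposition \ref{prop:convex} gives an isomorphism.

Finally, a positive book comes from a moment pair by Proposition \ref{prop:realize}. This pair carries a positive contact form with moment map $\Phi$ by Proposition \ref{prop:exist}.
\end{proof}

\section{Spaces of graph type and of open book type}\label{sec:families}

A contact $T$-space is of \textbf{open book type} if $\varphi$ is onto $S$, and of \textbf{graph type} otherwise. The names are explained by the next lemma.

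\begin{lemma}\label{lem:pi}
In a positive book with closed pages, $I$ is an arc of length at most $\pi$. If its length is $\pi$, then both ends are collapsed and there are no saddles.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:leray}(3), on the interior of $I$ the distribution $A''+A$ is a sum of point masses at the saddles. A saddle $v$ at angle $\lambda$ has mass $\langle\lambda^\perp,\ch(v)\rangle$, which is negative because $a_1a_2<0$. For any arc $[a,a+\pi]$ in the universal cover of $I$, integration by parts gives
\[
A(a)+A(a+\pi)=\int_a^{a+\pi}(A''+A)(t)\sin(t-a)\,\dd t\leq0 .
\]
By positivity, $a$ and $a+\pi$ are collapsed ends and no saddle lies between them.
\end{proof}

Consequently a space is of open book type exactly when $B\neq\emptyset$ and $I=S$. In this case $(B,\varphi)$ is an open book on the closed 3-manifold $Q$. In all other cases $I$ is an embedded arc of length at most $\pi$.

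\subsection{Spaces of graph type}
Here the position of $\Gamma$ in $Q$ carries no information. A \emph{labeled graph over an arc $I$} is an abstract graph with a map to $I$, injective on each edge, and with labels satisfying the conditions of \ref{B2}. An end of $I$ may be declared collapsed; the only point of the graph over it is then an extremum. For an edge $\varepsilon$ with label $(H,\chi)$ of order $m$, let $s_\varepsilon\in H$ be the element with $\chi(s_\varepsilon)=e^{2\pi i/m}$.

\begin{theorem}\label{thm:graph}
A contact $T$-space of graph type is determined up to isomorphism by $I$, the diffeomorphism type of $\Sigma$, the labeled graph $\Gamma$ over $I$ and, if $\Sigma$ is closed and no end is collapsed, the Euler vector at one point.

Conversely, let $I\subset S$ be an arc with rational ends, $\Sigma$ a compact connected oriented surface, and $\Gamma$ a labeled graph over $I$. Suppose that $\Sigma$ is a sphere if an end is collapsed.
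\begin{enumerate}[label=(\arabic*)]
\item If $\partial\Sigma\neq\emptyset$, the data occur if and only if $I$ spans a half-plane or a sector whose primitive normals form a basis of $\ell$.
\item If $\partial\Sigma=\emptyset$, the data occur with Euler vector a given step function $e$ if and only if
\begin{enumerate}[label=(\alph*)]
\item the jump of $e$ at each angle is the sum of the charges there, with $e=0$ beyond a collapsed end;
\item $\exp e(t)$ is the product of the $s_\varepsilon$ over the edges above $t$, for every interior $t$ which is not the angle of a vertex;
\item $\langle t,e(t)\rangle$, extended by continuity, is positive except at collapsed ends.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{proof}
Consider two books with the same data. A homeomorphism $h$ between them is constructed by moving along $I$. Start with an orientation-preserving homeomorphism of the first pages which matches the marked points as the isomorphism of graphs prescribes. If the initial end is collapsed, use nearby pages and extend by coning. Extend $h$ by means of trivializations in which the graphs lie in constant sections.

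On approaching the angle of some saddles, follow those without an incoming edge backwards along constant sections. This gives unmarked points in the preceding pages. The complement of the marked points is connected. So an isotopy, relative to the marked points and the boundary and inserted just before that angle, makes $h$ match these new points too. Then $h$ extends past the saddles. At a final collapsed end it extends by coning.

By Lemma \ref{lem:leray}(2), $c$ and $h^*c'$ differ by an element of $H^2(Q;\ell)$. This group vanishes if $\partial\Sigma\neq\emptyset$, since $Q$ then retracts onto $\Sigma$. It also vanishes if an end is collapsed, since $Q$ is then a ball or a sphere. Otherwise $Q=I\times\Sigma$, and the group is $\ell$, detected by the Euler vector. Theorem \ref{thm:main} now gives the first statement.

The conditions in (1) and (2) are necessary, by \ref{B1}, Lemma \ref{lem:leray}(3) and positivity. For (b), choose a connection over $\Sigma_t$ which is flat near the cone points. Its holonomy around them is given by the $s_\varepsilon$, and (b) is Stokes' theorem on the complement of small discs.

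Conversely, place $\Gamma$ in constant sections of $I\times\Sigma$. A class $c$ exists by Lemma \ref{lem:leray}(2): either $\partial Q\neq\emptyset$, or both ends are collapsed and the charges sum to zero by (a). In case (1) the book is positive. In case (2), the Euler vector of $c$ satisfies (a) and (b). If an end is collapsed, it therefore equals $e$. Otherwise it differs from $e$ by a constant in $\ell=H^2(Q;\ell)$, and $c$ can be corrected. The book is then positive by (c), and Theorem \ref{thm:main} applies.
\end{proof}

\begin{remark}
There is an $R\in\ft$ with $\langle\Phi,R\rangle>0$ exactly when the pages are closed and $I$ is shorter than $\pi$. The form $\alpha/\langle\Phi,R\rangle$ then has Reeb field $R_M$, and for irrational $R$ these are the $K$-contact manifolds of rank two. Thus, in this case, the first statement of Theorem \ref{thm:graph} corresponds to the uniqueness theorem of Nozawa \cite{nozawa}, and part (2) is a criterion for realization.
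\end{remark}

\subsection{Spaces of open book type}
By Theorem \ref{thm:main} and Lemma \ref{lem:leray}, these spaces are described as follows. Take any open book on a closed connected oriented 3-manifold $Q$, and any labeled graph in it as in \ref{B2} whose charges sum to zero. The possible classes $c$ form a torsor under $H^2(Q;\ell)$. Each gives a contact $T$-space, and two of them give isomorphic spaces exactly when they are related by an automorphism of the open book and the labeled graph. There is no inequality to satisfy, and this leads to the last result.

\begin{theorem}\label{thm:smooth}
Let $T$ act on a closed connected oriented $5$-manifold $M$, and suppose that no circle in $T$ fixes a $3$-dimensional submanifold. Then $M$ carries a positive invariant contact structure if and only if every finite stabilizer is cyclic. In this case it carries infinitely many, pairwise non-isomorphic as contact $T$-spaces.
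\end{theorem}

\begin{proof}
The condition is necessary by Lemma \ref{lem:normal}. Assume that it holds. By Proposition \ref{prop:exist}, it suffices to construct a moment pair $(M,\Phi)$ with $Z\neq\emptyset$.

\smallskip\noindent\underline{Slices}.
The tangent space at a fixed point would be a faithful representation $\R\oplus\C^2$, in which some circle fixes a 3-dimensional subspace. So there are no fixed points. A finite stabilizer is a cyclic subgroup of $\mathrm{SO}(3)$, and acts on the slice $\C\times\R$ by rotations of $\C$.

Let $H$ be a 1-dimensional stabilizer. By hypothesis, its identity component fixes no non-zero vector of the 4-dimensional slice. The slice is therefore a sum of two complex characters. Conjugating one of them if necessary, their weights have opposite signs. Two rays annihilate $\fh$, and the corresponding models \ref{M2} have opposite orientations. Choose the ray $\lambda$ which gives the orientation of $M$. The orbit is then a saddle at angle $\lambda$. Conjugating both characters preserves the orientation and replaces $q$ by $-q$, so either direction along the axis $P=0$ can be made the increasing one.

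\smallskip\noindent\underline{A link}.
It follows that $Q=M/T$ is a closed oriented 3-manifold. The non-free orbits, together with short pieces of the axes at the saddles, form disjoint arcs and circles. Close up the arcs in the free part to obtain a link $L$. Orient it, and choose the saddle charts so that $q$ increases along $L$.

Extend the charts $(q,P)$ by orbifold tubular neighborhoods of the rest of $L$, with disc coordinate $\zeta$ and $P=\zeta^m$ along a piece of cone order $m$. Each component of $L$ then has a neighborhood with a circle-valued coordinate $u$ along it. This coordinate is smooth on $M$, equals $q$ plus a constant near each saddle, and has no other critical points. The charts $(u,P)$ define a smooth structure on $Q$ which agrees with the natural one on $Q\setminus L$.

\smallskip\noindent\underline{An open book}.
Choose an open book $(B,\varphi)$ on $Q$. By Alexander's braiding theorem for open books (cf.\ Skora \cite{skora}, Pavelescu \cite{pavelescu}), after an ambient isotopy $L$ is disjoint from $B$ and positively transverse to the pages. By Markov stabilizations, the degree of $\varphi$ on each component may be assumed to exceed the number of saddles on it. There is then an orientation-preserving covering $g\colon S^1\to S$ of that degree such that $g(u)=\lambda+\arctan q$ near each saddle, where $\lambda$ is the angle found above. By sliding along $L$ and using uniqueness of tubular neighborhoods, a further isotopy gives $\varphi=g(u)$ near $L$.

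Let $\Phi=f\varphi$, where $f$ is a radial coordinate near $B$, equals $1$ near $L$, and is smooth and positive off $B$. Then $\Phi$ is smooth on $M$. It has the form \ref{M2} at the saddles, \ref{M3} with $k=0$ along $B$, and \ref{M1} elsewhere. In the last two cases the orientation is matched by reversing the coordinate along $B$, or by conjugating $\C$. Hence $(M,\Phi)$ is a moment pair with $Z\neq\emptyset$.

Stabilizing the open book makes the first Betti number of the page arbitrarily large. This number is an invariant of the contact $T$-space, which proves the last statement.
\end{proof}

If some circle does fix a 3-dimensional submanifold, then $\partial Q\neq\emptyset$. Any invariant contact structure is then of graph type, and appears in Theorem \ref{thm:graph}.

\end{document}
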